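\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Functional identities by division with remainder]{Functional identities of one variable\\ by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a centrally closed prime algebra over a field $k$ of characteristic $0$. Bre\v sar and \v Spenko determined the commuting traces of multilinear maps on $A$ and, more generally, all traces of $d$-linear maps $q_i:A\to A$ for which $\sum_{i=0}^m x^iq_i(x)x^{m-i}$ is always a scalar. We give short proofs of both theorems, based on Cramer's rule and on taking remainders modulo linear polynomials. They use no invariant theory and no earlier result on functional identities, even when $A$ is infinite dimensional, and they work over every infinite field.
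\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} Primary 16R60. Secondary 15A27, 16N60.}

\maketitle

\section{Introduction}

Let $A$ be an algebra over a field $k$. The {\em trace} of a $d$-linear map $M:A^d\to A$ is the map $q(x)=M(x,\dots,x)$, and $q$ is {\em commuting} if $q(x)x=xq(x)$ for all $x\in A$. The obvious examples are the maps of {\em standard form} $\sum_{i=0}^d\mu_i(x)x^i$, with $\mu_i$ the trace of a $(d-i)$-linear map into $k$. A centrally closed prime algebra in characteristic $0$ has no others. The cases $d=1,2$ are due to Bre\v sar \cite{B1,B2} and Bre\v sar and \v Semrl \cite{BSe}, and the case $\dim A>d^2$ to Lee, Lin, Wang, and Wong \cite{LLWW}. Bre\v sar and \v Spenko completed the proof \cite[Theorem 3.3]{BS}. They went on to solve the general functional identity of one variable
$$
q_0(x)x^m+xq_1(x)x^{m-1}+\dots+x^mq_m(x)\in k
$$
\cite[Theorem 7.1]{BS}. For the surrounding theory see the book \cite{FI} and the survey \cite{B3}.

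The proof in \cite{BS} draws on several sources. For matrices, the first fundamental theorem of invariant theory is used to show that a certain ring is integrally closed. The general identity is reduced to commuting traces through a computation with iterated derivatives, followed by a theorem on Engel conditions. For infinite dimensional algebras, three of the steps are delegated to \cite{LLWW}, \cite{Bei}, and \cite{FI}. There are other approaches to the matrix case. The later paper \cite{BS2} treats multilinear identities on matrices by Gr\"obner bases and applies the result to commuting maps. In Lie theory, polynomial maps commuting with their argument are described by means of Kostant's theorem on the differentials of invariants and the codimension of the set of nonregular elements (see \cite{Dix,Kos}).

Our purpose is to prove both theorems of \cite{BS} directly, in all dimensions (Theorems \ref{comm} and \ref{main}). Commuting traces on matrices are handled by Cramer's rule. The rest depends mainly on one device: we replace $x$ by a polynomial with linear factors, and take the remainder modulo these factors. This removes every term of an identity that begins or ends with $x$. Three such substitutions, in Lemmas \ref{large} and \ref{red} and Proposition \ref{scalar}, replace the reduction lemma and the Engel theorem of \cite{BS}, and all the results on functional identities quoted there. Apart from the irreducibility of the determinant, we quote only the classical facts (A)--(C) of Section \ref{s2}.

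Several ideas are borrowed. Multiplying a variable by an element of large algebraic degree, and then invoking Martindale's lemma, is the basic technique of the theory of functional identities \cite{Bei,FI}; here it is condensed into a single substitution. The remainders are those of the classical proof that matrices $a$ and $b$ are similar when the pencils $u-a$ and $u-b$ are equivalent (see \cite{Gri}). Lemma \ref{mat} shares with the Lie theoretic approach the principle that the possible poles lie in too small a set. In place of a dimension count it uses a fact known in control theory as the feedback invariance of the controllability determinant.

From now on $k$ is an infinite field, of any characteristic, and $A$ is a centrally closed prime $k$-algebra. As in \cite{BS}, scalars are regarded as elements of $A$. Thus $A$ is a unital prime algebra whose extended centroid is $k$.

\section{Preliminaries}\label{s2}

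We will use the following facts.
\begin{enumerate}
\item[(A)] (Martindale's lemma \cite{Mar}; see also \cite[Appendix A]{FI}.) If $a_i,b_i\in A$ and $\sum_i a_iyb_i=0$ for all $y\in A$, then $\sum_i a_i\otimes b_i=0$ in $A\otimes_kA$. Hence $\sum_i\varphi(b_i)a_i=0$ for every linear functional $\varphi:A\to k$.
\item[(B)] (Kaplansky, Posner; see \cite[Theorem C.2]{FI}.) If $A$ is algebraic of bounded degree over $k$, then it is a finite dimensional central simple algebra.
\item[(C)] (See \cite[Chapters 13 and 16]{Pie}.) For such an algebra, $A\otimes_kK\cong M_n(K)$ for some field $K\supseteq k$. The characteristic polynomial of $a\otimes1$, $a\in A$, has coefficients in $k$ and is independent of the choices made. It defines $\det(a)\in k$ and the adjugate $\adj(a)\in A$.
\end{enumerate}

Let $P_d$ be the space of traces of $d$-linear maps $A^d\to A$, and $S_d$ the space of traces of $d$-linear maps $A^d\to k$. Here $P_0=A$, $S_0=k$, and $P_d=S_d=0$ for $d<0$. Composing with a linear projection $A\to k$ shows that every scalar-valued element of $P_d$ lies in $S_d$. Under pointwise operations $P=\bigoplus_d P_d$ is a graded algebra (the sum is direct as $k$ is infinite), and $S=\bigoplus_d S_d$ is a central subalgebra. We write $x\in P_1$ for the identity map. Thus $q\in P_d$ is of standard form exactly when it lies in the subalgebra $S[x]$.

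If $A=M_n(k)$, then $S=k[\xi_{ij}]$ is a polynomial ring, $P=M_n(S)$, and $x=(\xi_{ij})$ is the generic matrix. In the situation of (C), the algebras $P$ and $S$ belonging to $M_n(K)$ are $P\otimes K$ and $S\otimes K$. A $k$-linear projection $K\to k$ induces a $P$-bimodule projection $P\otimes K\to P$ that sends $S\otimes K$ to $S$. Applying it, we see that $\det\in S_n$ and $\adj\in P_{n-1}$, and that for $f,f_i\in P$,
\begin{equation}\label{desc}
f\in\sum_i(S\otimes K)f_i\quad\Longrightarrow\quad f\in\sum_iSf_i.
\end{equation}

Let $u,v$ be central indeterminates. Since $k$ is infinite, elements of $P[u,v]$ may be regarded as functions $A\times k^2\to A$. If $f\in P_d$ is the trace of $M$ and $z\in P[u,v]$, then the composite $f(z)=M(z,\dots,z)$ lies in $P[u,v]$ by multilinearity. {\em Substituting $z$ for $x$}, that is, the map $f\mapsto f(z)$, is therefore an algebra homomorphism $P\to P[u,v]$. It fixes $A$ and maps $S$ into $S[u,v]$.

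Finally, for $a,b\in P$ define a linear map $E_{a,b}:P[u,v]\to P$ by
$$
E_{a,b}\Bigl(\sum_{i,j}f_{ij}u^iv^j\Bigr)=\sum_{i,j}a^if_{ij}b^j.
$$
This is the remainder after division by $u-a$ from the left and by $v-b$ from the right. All we need is that
\begin{equation}\label{rem}
E_{a,b}\bigl((u-a)F\bigr)=0=E_{a,b}\bigl(F\cdot(v-b)\bigr)\quad\text{for all }F\in P[u,v],
\end{equation}
which is immediate for $F=fu^iv^j$.

\section{Commuting traces}

We treat first matrix algebras, and then algebras that contain an element of large degree.

\begin{lemma}\label{mat}
If $A=M_n(k)$ and $q\in P$ commutes with $x$, then $q\in S[x]$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard column vectors, and put
$$
D_j=\det(e_j,\,xe_j,\,\dots,\,x^{n-1}e_j)\in S.
$$
This polynomial is nonzero, since its value at the permutation matrix of an $n$-cycle is $\pm1$. Moreover, it involves no variable from the $j$th row of $x$. Indeed, if $a,b\in M_n(k)$ differ only in that row, then $b-a$ has range in $ke_j$. By induction on $i$, the vector $b^ie_j-a^ie_j$ is then a linear combination of $e_j,ae_j,\dots,a^{i-1}e_j$, and so $D_j(b)=D_j(a)$.

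Let $L$ be the field of fractions of $S$. As $D_1\ne0$, the vectors $x^ie_1$, $0\le i<n$, form a basis of $L^n$. Write $qe_1=\sum_{i<n}\mu_ix^ie_1$ with $\mu_i\in L$. The matrix $q-\sum_{i<n}\mu_ix^i$ commutes with $x$ and annihilates $e_1$, so it annihilates the whole basis. Thus $q=\sum_{i<n}\mu_ix^i$.

For every $j$, Cramer's rule applied to $qe_j=\sum_{i<n}\mu_ix^ie_j$ gives $D_j\mu_i\in S$. The denominator of $\mu_i$ in lowest terms therefore divides $D_j$, and so involves no variable from the $j$th row. Since $j$ is arbitrary, the denominator is a constant, and $\mu_i\in S$.
\end{proof}

The next lemma is the centrally closed case of the theorem of \cite{LLWW}.

\begin{lemma}\label{large}
Suppose that $1,t,\dots,t^d$ are linearly independent for some $t\in A$. If $q\in P_d$ commutes with $x$, then $q\in S[x]$.
\end{lemma}

\begin{proof}
We may assume that the lemma holds in all degrees smaller than $d$. Put
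$$
z=(x-u)(v-t),\qquad q(z)=\sum_{i,j=0}^dq_{ij}u^iv^j\quad(q_{ij}\in P).
$$
If $q$ is the trace of $M$, then the coefficient of $v^d$ in $q(z)$ is
$$
\sum_iq_{id}u^i=M(x-u,\dots,x-u).
$$
It commutes with $x-u$, and hence with $x$. Thus $q_{0d}=q$, and each $q_{id}$ lies in $P_{d-i}$ and commutes with $x$. By induction, $q_{id}\in S[x]$ for $i\ge1$. It is therefore enough to show that $\sum_ix^iq_{id}\in S[x]$.

Let $y\in A$. Substituting $x+uy$ for $x$ in $[q,x]=0$ and taking the coefficient of $u$, we get $[q,y]=[x,r]$ for some $r\in P$ depending on $y$. Hence
$$
q(z)y-yq(z)=zr(z)-r(z)z.
$$
By \eqref{rem}, $E_{x,t}$ annihilates the right-hand side. Consequently,
$$
\sum_{i,j}a^iq_{ij}(a)\,y\,t^j=\sum_{i,j}a^i\,y\,q_{ij}(a)t^j\quad\text{for all }a,y\in A.
$$
Choose a linear functional $\varphi$ with $\varphi(t^d)=1$ and $\varphi(t^j)=0$ for $j<d$. Then (A) gives
$$
\sum_ia^iq_{id}(a)=\sum_{i,j}\varphi\bigl(q_{ij}(a)t^j\bigr)a^i\quad\text{for all }a\in A.
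$$
The maps $a\mapsto\varphi(q_{ij}(a)t^j)$ belong to $S$, so $\sum_ix^iq_{id}\in S[x]$.
\end{proof}

\begin{theorem}\label{comm}
Every commuting trace of a multilinear map on $A$ is of standard form. Equivalently, the centralizer of $x$ in $P$ is $S[x]$.
\end{theorem}

\begin{proof}
The two statements are equivalent because the centralizer is graded. Let $q\in P_d$ commute with $x$. If Lemma \ref{large} does not apply, then $A$ is finite dimensional and central simple by (B). In that case Lemma \ref{mat}, applied to $M_n(K)$, and \eqref{desc} give $q\in S[x]$.
\end{proof}

\section{Reduction to commuting traces}

The passage from general identities to commuting traces rests on the substitution of $x-u$ for $x$.

\begin{lemma}\label{red}
Let $f\in P$.
\begin{enumerate}
\item[(i)] If $xf=0$, then $f=0$.
\item[(ii)] If $fx\in xP$, then $f\in xP+S$.
\end{enumerate}
\end{lemma}

\begin{proof}
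Put $z=x-u$ and write $f(z)=\sum_if_iu^i$, so that $f_0=f$.

(i) We have $zf(z)=0$. As a polynomial in $u$, the element $z$ has leading coefficient $-1$, so it is not a zero divisor. Hence $f(z)=0$ and $f=0$.

(ii) Let $fx=xr$, and put $g=\sum_ix^if_i$. Apply $E_{x,1}$ to $f(z)z=zr(z)$. The right-hand side becomes $0$ by \eqref{rem}, while the left-hand side becomes
$$
\sum_i(x^if_ix-x^{i+1}f_i)=gx-xg.
$$
By Theorem \ref{comm}, $g\in S[x]\subseteq xP+S$. It remains to note that $f-g\in xP$.
\end{proof}

\section{Scalar values and the determinant}

We determine the scalar value of a general identity before solving the identity itself. This will allow us to assume that the value is zero.

\begin{proposition}\label{scalar}
Let $m\ge1$ and $q_0,\dots,q_m\in P_d$. Suppose that $q=\sum_{i=0}^mx^iq_ix^{m-i}$ is a nonzero element of $S$. Then $A$ is central simple of some finite dimension $n^2$, $d\ge m(n-1)$, and
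$$
q=\lambda\det(x)^m=x^m\lambda\adj(x^m)
$$
for some nonzero $\lambda\in S_{d-m(n-1)}$.
\end{proposition}

\begin{proof}
Let $e=d+m$, so that $q\in S_e$. Take any $t\in A$ and put $z=(u-t)x(v-t)$. Then $q(z)=\sum_{i,j=0}^e\alpha_{ij}u^iv^j$ with $\alpha_{ij}\in S$ and $\alpha_{ee}=q$. Each term of $q(z)=\sum_iz^iq_i(z)z^{m-i}$ begins or ends with $z$, so \eqref{rem} gives
$$
0=E_{t,t}\bigl(q(z)\bigr)=\sum_{i,j=0}^e\alpha_{ij}t^{i+j}.
$$
The coefficient of $t^{2e}$ is $q$. Evaluating at a point where $q$ does not vanish, we see that $t$ is algebraic of degree at most $2e$. By (B) and (C), $A$ is central simple of dimension $n^2$ for some $n$.

We claim that $q\in S\det(x)^m$. By \eqref{desc} we may assume that $A=M_n(k)$. Let $w=\adj(x)$. Since $wx=xw=\det(x)$,
$$
qw^{2m}=w^mqw^m=\det(x)^m\sum_{i=0}^mw^{m-i}q_iw^i.
$$
Thus $\det(x)^m$ divides $q\beta$ in $S$, where $\beta$ is the $(1,1)$ entry of $w^{2m}$. At the matrix $\mathrm{diag}(0,1,\dots,1)$ the determinant vanishes and $\beta$ equals $1$, so $\det(x)$ does not divide $\beta$. As $\det(x)$ is irreducible in the polynomial ring $S$, the claim follows. Comparing degrees in $q=\lambda\det(x)^m$ completes the proof.
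\end{proof}

\section{The general identity}

We can now prove \cite[Theorem 7.1]{BS}. Recall that an equality in $P$ is an identity holding at every element of $A$.

\begin{theorem}\label{main}
Let $A$ be a centrally closed prime algebra over an infinite field $k$, let $m\ge1$, and let $q_0,\dots,q_m\in P_d$ be such that
$$
q=q_0x^m+xq_1x^{m-1}+\dots+x^mq_m
$$
takes all its values in $k$. Then there are $p_0,\dots,p_{m-1}\in P_{d-1}$ and $\mu_0,\dots,\mu_{m-1}\in S_d$ such that
$$
q_0=xp_0+\mu_0,\qquad q_i=-p_{i-1}x+xp_i+\mu_i\quad(1\le i\le m-1),
$$
and such that $q_m$ has the following form.
\begin{enumerate}
\item[(a)] If $q=0$, then $q_m=-p_{m-1}x-\sum_{i=0}^{m-1}\mu_i$.
\item[(b)] If $q\ne0$, then $A$ has finite dimension $n^2$ with $d\ge m(n-1)$, and
$$
q_m=\lambda\adj(x^m)-p_{m-1}x-\sum_{i=0}^{m-1}\mu_i
$$
for some nonzero $\lambda\in S_{d-m(n-1)}$.
\end{enumerate}
\end{theorem}

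\begin{proof}
If $q\ne0$, take $\lambda$ from Proposition \ref{scalar}. Replacing $q_m$ by $q_m-\lambda\adj(x^m)$ turns $q$ into $0$, so it suffices to treat the case $q=0$.

We first observe that for homogeneous $f\in P$,
\begin{equation}\label{cancel}
fx\in xP+S\quad\Longrightarrow\quad f\in xP+S.
\end{equation}
Indeed, let $fx-xr=\alpha\in S$, where we may take $r$ homogeneous of the same degree as $f$. Either $\alpha=0$ or Proposition \ref{scalar} applies with $m=1$; in both cases $\alpha\in xP$. Hence $fx\in xP$, and Lemma \ref{red}\,(ii) gives \eqref{cancel}.

The desired conclusion can be written as
\begin{equation}\label{sol}
q_i=-p_{i-1}x+xp_i+\mu_i\quad(0\le i\le m),\qquad p_{-1}=p_m=0,\qquad\sum_{i=0}^m\mu_i=0,
\end{equation}
with $p_i\in P_{d-1}$ and $\mu_i\in S_d$. We show by induction on $m\ge0$ that $q=0$ implies \eqref{sol}. This is trivial for $m=0$.

Let $m\ge1$. From $q=0$ we get $q_0x^m\in xP$. Using \eqref{cancel} $m$ times and taking components of degree $d$, we obtain $q_0=xp_0+\mu_0$ with $p_0\in P_{d-1}$ and $\mu_0\in S_d$. Insert this into $q=0$ and cancel $x$ on the left by Lemma \ref{red}\,(i). The result is
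$$
(q_1+p_0x+\mu_0)x^{m-1}+\sum_{i=2}^mx^{i-1}q_ix^{m-i}=0.
$$
By the induction hypothesis,
$$
q_1+p_0x+\mu_0=xp_1+\nu,\qquad q_i=-p_{i-1}x+xp_i+\mu_i\quad(2\le i\le m),
$$
where $p_i\in P_{d-1}$, $\nu,\mu_i\in S_d$, $p_m=0$, and $\nu+\sum_{i=2}^m\mu_i=0$. Setting $\mu_1=\nu-\mu_0$ yields \eqref{sol}.
\end{proof}

Our substitutions rely on linearity over $k$. They do not settle the problem, posed in \cite{BS}, of extending the theorem to multiadditive maps on arbitrary prime rings.

\end{document}
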